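\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gc}{\mathbf{G}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Which Beurling--Fourier algebras are operator algebras]{Which Beurling--Fourier algebras on compact groups are operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
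We characterize the weights on the dual of a compact group for which the Beurling--Fourier algebra is completely isomorphic to an operator algebra. For a polynomial weight of order $\alpha$ on a compact connected Lie group of dimension $d$ and rank $r$, this happens exactly when $\alpha>d/2$, which answers a question of Ghandehari, Lee, Samei and Spronk. For dimension weights we find the critical order for every simple group; for $SU(n)$ it is $\lfloor n^2/4\rfloor+\frac12$. For both families we also decide when the algebra is isomorphic, as a Banach algebra, to an operator algebra or to a $Q$-algebra. In the non-abelian case the critical orders are then smaller, and for polynomial weights the condition is $\alpha>(d+r)/4$. The negative results rest on random Fourier series and on multiplication by generic matrix coefficients, and dimension weights are handled by restricting to Levi subgroups.
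\end{abstract}

\maketitle

\section{Introduction}

A weight can make a convolution algebra behave like an algebra of Hilbert space operators. The model result is due to Varopoulos \cite{Var72}: $\ell^1(\mathbb Z,(1+|x|)^\alpha)$ is isomorphic to a $Q$-algebra, that is, to a quotient of a uniform algebra, precisely when $\alpha>\frac12$. Every $Q$-algebra is an operator algebra (see \cite{Dav}). Weighted algebras of other discrete groups are studied from this point of view in \cite{LSS1}. Our aim is to find the exact counterparts of Varopoulos's theorem for duals of compact groups.

Let $G$ be a compact group. A {\it weight} is a function $\om:\widehat G\to[1,\infty)$ with $\om(\sigma)\le\om(\pi)\om(\pi')$ whenever $\sigma\subset\pi\otimes\pi'$. The {\it Beurling--Fourier algebra} $A(G,\om)$ of \cite{LS,LST} consists of the continuous functions with
$$\norm{u}=\sum_{\pi\in\widehat G}d_\pi\om(\pi)\norm{\widehat u(\pi)}_1<\infty .$$
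It carries the pointwise product and a natural predual operator space structure. Suppose that $G$ is a connected Lie group and $\tau_S$ is the length function of a finite generating set $S$ of $\widehat G$. The standard examples are then the {\it polynomial}, {\it dimension} and {\it exponential} weights
$$\om_S^\alpha(\pi)=(1+\tau_S(\pi))^\alpha,\qquad \om_\alpha(\pi)=d_\pi^\alpha,\qquad \gamma_S^\alpha(\pi)=e^{\tau_S(\pi)^\alpha},$$
where $\alpha\ge0$ for the first two and $0<\alpha\le1$ for the third. We write $d(G)$ and $r(G)$ for the dimension and the rank of $G$.

Ghandehari, Lee, Samei and Spronk \cite{GLSS} proved that $A(G,\om_S^\alpha)$ is completely isomorphic to an operator algebra when $\alpha>d(G)/2$, and asked whether this exponent is optimal. They showed that it is optimal for tori, while for $SU(n)$ their negative result covers $\alpha\le(n-1)/2$. For $A(SU(n),\om_\alpha)$ they obtained a negative answer for $\alpha\le\frac12$ and, using an inequality of Collins, Lee and \'Sniady \cite{CLS}, a positive answer for $\alpha>(n^2-1)/2$. The positive results were later extended to $p$-Fourier algebras in \cite{LSS2}. As far as we know, the critical order had not been found for any non-abelian connected group, not even for $SU(2)$.

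Our first two theorems close these gaps. They also solve the corresponding problems for Banach algebra isomorphisms. All proofs are given in Section \ref{sec-main} and Appendix \ref{app}.

\begin{thm}\label{thm-poly}
Let $G$ be a non-trivial compact connected Lie group.
\begin{enumerate}
\item $A(G,\om_S^\alpha)$ is completely isomorphic to an operator algebra if and only if $\alpha>\frac{d(G)}2$.
\item $A(G,\om_S^\alpha)$ is isomorphic to an operator algebra if and only if it is isomorphic to a $Q$-algebra, and this holds if and only if $\alpha>\frac{d(G)+r(G)}4$.
\end{enumerate}
\end{thm}

For dimension weights only {\it simple} groups, meaning those with simple Lie algebra, can give operator algebras (see \cite{GLSS} and Remark \ref{rem-nonsimple}). Here the exponent $d(G)/2$ is optimal only in rank one.

\begin{thm}\label{thm-dim}
Let $G$ be a compact connected simple Lie group, and let $\alpha_1(G)$ and $\alpha_2(G)$ be as in Table \ref{table}.
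\begin{enumerate}
\item $A(G,\om_\alpha)$ is completely isomorphic to an operator algebra if and only if $\alpha>\alpha_2(G)$.
\item $A(G,\om_\alpha)$ is isomorphic to an operator algebra if and only if it is isomorphic to a $Q$-algebra, and this holds if and only if $\alpha>\alpha_1(G)$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ccccccccc}
\toprule
 & $A_{n-1}$ & $B_n,\ C_n$ & $D_n$ & $E_6$ & $E_7$ & $E_8$ & $F_4$ & $G_2$\\
 & $n\ge2$ & $n\ge2$ & $n\ge4$ &&&&&\\
\midrule
$\alpha_2$ & $\lfloor\frac{n^2}4\rfloor+\frac12$ & $\frac{n^2+n+1}4$ & $\frac{n^2-n+1}2$ & $\frac{33}4$ & $\frac{67}6$ & $\frac{115}{12}$ & $\frac{31}{12}$ & $\frac75$\\
$\alpha_1$ & $\frac12\lfloor\frac{n^2}4\rfloor+\frac12$ & $\frac{n^2+n+2}8$ & $\frac{n^2-n+2}4$ & $\frac{17}4$ & $\frac{17}3$ & $\frac{29}6$ & $\frac43$ & $\frac45$\\
\bottomrule
\end{tabular}
\medskip
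\caption{Critical orders of the dimension weights.}\label{table}
\end{table}

For example, if $1<\alpha\le\frac32$, then $A(SU(2),\om_\alpha)$ is isomorphic to a $Q$-algebra but is not completely isomorphic to any operator algebra. Johnson's algebra $A_\gamma(G)=A(G,\om_1)$ \cite{J} is isomorphic to an operator algebra for exactly one non-trivial compact connected Lie group, namely $G_2$.

The first parts of both theorems come from a criterion that needs no assumption on the group or the weight. Throughout, sums over $\sigma\subset\pi\otimes\pi'$ count multiplicities.

\begin{thm}\label{thm-criterion}
Let $G$ be a compact group and $\om$ a weight on $\widehat G$. Then $A(G,\om)$ is completely isomorphic to an operator algebra if and only if there is a constant $C$ such that
$$\sum_{\pi,\pi'\in F}\ \sum_{\sigma\subset\pi\otimes\pi'}d_\pi d_{\pi'}d_\sigma\left(\frac{\om(\sigma)}{\om(\pi)\om(\pi')}\right)^2\le C\sum_{\pi\in F}d_\pi^2$$
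for every finite set $F\subset\widehat G$.
\end{thm}

This says that the Littlewood multiplier method of \cite{GLSS} succeeds whenever its conclusion is true. It is a non-commutative counterpart of the theorems of Varopoulos \cite{Var74} and Pisier \cite{Pis} on Littlewood tensors (see also \cite{DD}), and we follow Pisier in using the non-commutative Khintchine inequality. For Banach algebra isomorphisms we do not have a criterion valid for all weights. We prove one sufficient and one necessary condition, and they coincide for polynomial and dimension weights.

Section \ref{sec-Littlewood} contains the operator space tools. In Section \ref{sec-BF} we recall Beurling--Fourier algebras and relate dimensions in tensor products to branching to Levi subgroups. As a by-product we sharpen the inequality of \cite{CLS} for irreducible components and extend it to all simple groups. Section \ref{sec-main} treats arbitrary weights first and then the three standard families. The entries of Table \ref{table} are computed in the appendix.

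\section{Littlewood multipliers and random matrices}\label{sec-Littlewood}

\subsection{Preliminaries on operator spaces and operator algebras}
We refer to \cite{BLe} for operator spaces. The Haagerup tensor product $\otimes_h$ is injective, and it is self-dual on finite-dimensional spaces. We will use the following two characterizations.

\begin{thm}[Blecher \cite{B95}]\label{thm-Blecher}
A completely contractive Banach algebra $\mathcal A$ is completely isomorphic to an operator algebra if and only if its multiplication is completely bounded on $\mathcal A\otimes_h\mathcal A$.
\end{thm}

For $a:\{1,\dots,N\}^n\to\C$, let $\norm a_\vee$ be the supremum of
$$\Big|\sum a(l_1,\dots,l_n)f_1(l_1)\cdots f_n(l_n)\Big|$$
over all functions $f_k$ with $\norm{f_k}_\infty\le1$.

\begin{thm}[Davie \cite{Dav}]\label{thm-Davie}
A commutative Banach algebra is isomorphic to a $Q$-algebra if and only if there is $K$ such that
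$$\norm{\sum a(l_1,\dots,l_n)u_{l_1}\cdots u_{l_n}}\le K^n\norm a_\vee$$
for all $n,N,a$ and all $u_1,\dots,u_N$ in its unit ball.
\end{thm}

Davie's condition will be checked with a known multilinear form of Grothendieck's inequality, in the spirit of \cite{Ton}. We write $K_1$ for Grothendieck's constant.

\begin{lem}\label{lem-GT}
If $w_1,\dots,w_N$ lie in the unit ball of a Hilbert space $\mathcal K$, then
$$\sum_{l}\Big\Vert\sum_{l_1,\dots,l_{n-1}}a(l_1,\dots,l_{n-1},l)\,w_{l_1}\otimes\dots\otimes w_{l_{n-1}}\Big\Vert_{\mathcal K^{\otimes(n-1)}}\le K_1^{n-1}\norm a_\vee .$$
\end{lem}
\begin{proof}
By the theorems of Grothendieck and Pietsch \cite[Chapters 1 and 2]{DJT}, there is a probability measure $P$ on the unit ball of $\ell^\infty_N$ such that
$$\Big\Vert\sum_l y_lw_l\Big\Vert\le K_1\int\Big|\sum_l y_lf(l)\Big|\,dP(f)$$
for all scalars $y_l$. By Minkowski's inequality, the same holds for vectors $y_l$ in a Hilbert space, with $y_l\otimes w_l$ on the left. Apply this in each of the first $n-1$ variables, and then sum over $l$ under the integral.
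\end{proof}

For a finite family $Z=(Z_k)$ of square matrices of the same size, put
$$\tn Z=\sup\Big\{\Big|\sum_k\Tr(Z_kY_k^*)\Big|:\ \sum_k Y_kY_k^*\le1,\ \sum_k Y_k^*Y_k\le1\Big\}.$$
If $(f_k)$ are orthogonal random variables, then duality and Bessel's inequality give
\begin{equation}\label{eq-Bessel}
\E\Big\Vert\sum f_kZ_k\Big\Vert_1\le\max_k\norm{f_k}_2\,\tn Z .
\end{equation}
For independent standard complex Gaussian variables $(g_k)$ we have the non-commutative Khintchine inequality of Lust-Piquard and Pisier \cite{LPP}, with the constant from \cite{HM}:
\begin{equation}\label{eq-Khintchine}
\E\Big\Vert\sum g_kZ_k\Big\Vert_1\ge2^{-1/2}\,\tn Z .
\end{equation}

\subsection{Estimates for the Haagerup norm}
Let $(H_\pi)_{\pi\in F}$ be a finite family of Hilbert spaces of finite dimensions $d_\pi$. We set
$$M_F=\bigoplus_{\pi\in F}B(H_\pi),\qquad \varphi(x)=\sum_{\pi\in F}d_\pi\Tr x_\pi,\qquad\norm x_\varphi=\varphi(x^*x)^{1/2}.$$
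Let $(e_k)$ be the orthonormal basis of $(M_F,\norm\cdot_\varphi)$ formed by the matrix units of the blocks, multiplied by $d_\pi^{-1/2}$. Then
\begin{equation}\label{eq-basis}
\sum_ke_ke_k^*=\sum_ke_k^*e_k=1 .
\end{equation}
For $B\in M_F\otimes M_F$, we denote by $[B]$ the matrix of coefficients of $B$ in the basis $(e_k\otimes e_l)$, regarded as an operator on $(M_F,\norm\cdot_\varphi)$. Thus $\Tr([B][B']^*)=(\varphi\otimes\varphi)(BB'^*)$, and $[(u\otimes u)B]=u[B]u^{t}$ for any linear map $u$ on $M_F$.

The first part of the next lemma is the Littlewood multiplier theorem of \cite[Section 2]{GLSS} in finite dimensions.

\begin{lem}\label{lem-Littlewood}
$(i)$ Let $T\in M_F\otimes M_F$. The maps $X\mapsto XT$ and $X\mapsto TX$ from $M_F\otimes_{\min}M_F$ to $M_F\otimes_hM_F$ have cb-norms at most $\norm{(\varphi\otimes\id)(T^*T)}^{1/2}$ and $\norm{(\id\otimes\varphi)(TT^*)}^{1/2}$, respectively.

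$(ii)$ If $\xi\in M_F$ is positive and central, then $\norm{[(\xi\otimes\xi)B]}_1\le\norm\xi_\varphi^2\norm B_h$ for all $B\in M_F\otimes M_F$.
\end{lem}
\begin{proof}
$(i)$ For $X\in M_n(M_F\otimes M_F)$, write $XT=\sum_ke_k\otimes B_k$ with $B_k\in M_n(M_F)$. By \eqref{eq-basis}, the Haagerup norm of $XT$ is at most $\norm{\sum B_k^*B_k}^{1/2}$. Moreover
$$\sum_kB_k^*B_k=(\id_{M_n}\otimes\varphi\otimes\id)(T^*X^*XT)\le\norm X^2\,1_n\otimes(\varphi\otimes\id)(T^*T).$$
For $TX$ we expand in the second factor instead.

$(ii)$ If $B=\sum a_j\otimes b_j$, then the trace norm in question is at most
$$\sum_j\norm{\xi a_j}_\varphi\norm{\xi b_j}_\varphi\le\varphi\Big(\xi^2\sum a_ja_j^*\Big)^{1/2}\varphi\Big(\xi^2\sum b_j^*b_j\Big)^{1/2}.$$
This is at most $\norm\xi^2_\varphi\norm{\sum a_ja_j^*}^{1/2}\norm{\sum b_j^*b_j}^{1/2}$.
\end{proof}

The following lemma is proved by the usual truncation of Gaussian matrices (compare \cite{MP}).

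\begin{lem}\label{lem-random}
There is an absolute constant $K_0$ such that $\tn{(\Phi(e_k))_k}\le K_0\norm\Phi$ for every linear map $\Phi$ from $M_F$, with the operator norm, into a matrix algebra with the trace norm.
\end{lem}
\begin{proof}
The blocks $g_\pi$ of $\sum g_ke_k$ are independent Gaussian matrices whose entries have variance $1/d_\pi$. It is standard that $\E\norm{g_\pi}^4\le c$ for an absolute constant $c$. Let $R=5\sqrt c$. For $e_k$ in the block $\pi$, put $f_k=g_k1_{\{\norm{g_\pi}>R\}}$. The law of each $g_\pi$ is invariant under left and right multiplication by unitaries. Hence the $f_k$ are orthogonal, and
$$\E|f_k|^2=\E\big(d_\pi^{-1}\Tr(g_\pi^*g_\pi)1_{\{\norm{g_\pi}>R\}}\big)\le c/R^2=1/25 .$$
We always have $\norm{\sum(g_k-f_k)e_k}\le R$. So \eqref{eq-Bessel} and \eqref{eq-Khintchine} give
$$R\norm\Phi\ge\E\Big\Vert\sum(g_k-f_k)\Phi(e_k)\Big\Vert_1\ge\big(2^{-1/2}-\tfrac15\big)\tn{(\Phi(e_k))_k}.\qedhere$$
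\end{proof}

\section{Beurling--Fourier algebras and branching rules}\label{sec-BF}

\subsection{Preliminaries}
Let $\om$ be a weight on the dual of a compact group $G$. Every $u\in A(G,\om)$ has a unique expansion
\begin{equation}\label{eq-expansion}
u=\sum_{\pi\in\widehat G}\om(\pi)^{-1}\Tr(x_\pi\pi(\cdot)),\qquad\norm u=\sum_{\pi\in\widehat G}\norm{x_\pi}_1 .
\end{equation}
The pairing $\sum_\pi\Tr(x_\pi A_\pi)$ identifies the dual space with $VN(G)=\ell^\infty\text{-}\bigoplus_\pi B(H_\pi)$, and this defines the operator space structure. For $g\in G$ write $\hat g=(\pi(g))_\pi$. Let $\Gamma$ be the co-multiplication, that is, the normal $*$-homomorphism with $\Gamma(\hat g)=\hat g\otimes\hat g$. The adjoint of the multiplication $m$ is $A\mapsto\Gamma(A)T$, where the block $T(\pi,\pi')\in B(H_\pi\otimes H_{\pi'})$ acts on the $\sigma$-isotypic subspace as the scalar $\om(\sigma)/(\om(\pi)\om(\pi'))$. Note that $T$ commutes with the range of $\Gamma$. See \cite{LS,GLSS} for details.

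For finite $F\subset\widehat G$, let $\Gamma_F(A)$ and $T_F$ be the components of $\Gamma(A)$ and $T$ in $M_F\otimes M_F$. By injectivity and self-duality of $\otimes_h$, the norm of
$$m:A(G,\om)\otimes_hA(G,\om)\to A(G,\om)$$
is the supremum over $F$ of the norms of the maps
\begin{equation}\label{eq-GammaF}
VN(G)\to M_F\otimes_hM_F,\qquad A\mapsto\Gamma_F(A)T_F .
\end{equation}
The same is true for the cb-norms.

For $s=1,2$ we will need the normalized Schatten norms of the blocks of $T$:
$$\Omega_s(\pi,\pi')=\left(\sum_{\sigma\subset\pi\otimes\pi'}\frac{d_\sigma}{d_\pi d_{\pi'}}\left(\frac{\om(\sigma)}{\om(\pi)\om(\pi')}\right)^s\right)^{1/s}.$$
They are symmetric in $\pi,\pi'$ and satisfy $0<\Omega_1\le\Omega_2\le1$.

\subsection{Weights on the dual of compact connected Lie groups}
Let $G$ be a non-trivial compact connected Lie group, with rank $r$ and with $\kappa$ positive roots, so that $d(G)=2\kappa+r$. We identify irreducible representations with their highest weights and fix a Euclidean norm on the weights that is invariant under the Weyl group. Constants $C$, and those implied by $\lesssim$ and $\asymp$, depend only on $G$, $S$ and $\alpha$.

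The length $\tau_S(\lambda)$ is the least $k\ge0$ such that $\lambda$ occurs in a tensor product of $k$ members of $S$. It satisfies $1+\tau_S(\lambda)\asymp1+\norm\lambda$ (see \cite[Section 5]{LST} and \cite[Section 3.3]{GLSS}). By Weyl's formula, $d_\lambda\lesssim(1+\norm\lambda)^\kappa$, and the reverse estimate holds on an open subcone of the dominant chamber. Therefore, for $s=1,2$,
\begin{equation}\label{eq-growth}
\sum_{\lambda\in\widehat G}\frac{d_\lambda^s}{(1+\tau_S(\lambda))^{2\alpha}}<\infty\quad\Longleftrightarrow\quad2\alpha>s\kappa+r .
\end{equation}

\subsection{Restriction to Levi subgroups}
For the rest of this section $G$ is simple, and $\Gc$ is the complexification of its universal cover. We write dominant weights in terms of the fundamental weights as $\lambda=\sum_{j=1}^r\lambda_j\varpi_j$, and we put $|\lambda|=\max_j\lambda_j$. The corresponding irreducible module is $V_\lambda$. There is an integer $q\ge1$ such that $q\lambda\in\widehat G$ for all dominant $\lambda$.

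For $J\subset\{1,\dots,r\}$ we use the following notation.
\begin{itemize}
\item $L_J$ is the Levi subgroup of $\Gc$ obtained by deleting the nodes in $J$ from the Dynkin diagram, and $U_J$ is its maximal unipotent subgroup for the positive roots.
\item $P_J$ is the parabolic subgroup generated by $L_J$ and the negative Borel subgroup $B^-$, and $X_J=\Gc/P_J$.
\item $p(J)=\dim X_J=\kappa-\dim U_J$ is the number of positive roots whose support meets $J$, and $\varpi_J=\sum_{j\in J}\varpi_j$.
\end{itemize}
We write $i$ in place of $\{i\}$. By the Borel--Weil theorem,
$$V_\lambda=\{f\in\C[\Gc]:f(gb)=\lambda(b)^{-1}f(g)\text{ for all }g\in\Gc,\ b\in B^-\},$$
with $\Gc$ acting by left translations. So $\bigoplus_\lambda V_\lambda$ is a graded integral domain.

Fix a node $i$, and let $W_\sigma$ denote the irreducible $L_i$-module with highest weight $\sigma$. The number of irreducible summands in the restriction of $V_\lambda$ to $L_i$ is
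$$\ell_i(\lambda)=\dim V_\lambda^{U_i}.$$
We first observe that no summand is much larger than the average one.

\begin{lem}\label{lem-average}
If $W_\sigma\subset V_\lambda$, then $\dim W_\sigma\le2^\kappa d_\lambda/\ell_i(\lambda)$.
\end{lem}
\begin{proof}
Let $f\in V_\lambda^{U_i}$ be a non-zero vector of weight $\sigma$, and let $(f_k)$ be a basis of $V_\lambda^{U_i}$ consisting of vectors of weights $\sigma_k$. The products $ff_k$ are linearly independent $U_i$-invariant vectors in $V_{2\lambda}$. Hence $V_{2\lambda}$ contains $\bigoplus_kW_{\sigma+\sigma_k}$. By Weyl's formula, $\dim W_{\sigma+\sigma_k}\ge\dim W_\sigma$ and $d_{2\lambda}\le2^\kappa d_\lambda$.
\end{proof}

\begin{prop}\label{prop-tensor}
$(i)$ Let $n\ge2$, and suppose that $|\lambda^k|\le|\mu|=\mu_i$ for $1\le k<n$. Then every $\nu\subset\mu\otimes\lambda^1\otimes\dots\otimes\lambda^{n-1}$ satisfies
$$\frac{d_\nu}{d_\mu d_{\lambda^1}\cdots d_{\lambda^{n-1}}}\le\frac{C^n}{\ell_i(\lambda^1)\cdots\ell_i(\lambda^{n-1})}.$$
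$(ii)$ For every $N\ge0$, the module $V_{N\varpi_i}\otimes V_\lambda$ has at most $\ell_i(\lambda)$ irreducible summands.
\end{prop}
\begin{proof}
Let $\mathfrak n$ be the Lie algebra of the unipotent radical of $P_i$. Then $V_\nu/\mathfrak nV_\nu\cong W_\nu$, and $V_\mu$ is generated by $W_\mu$ under $\mathfrak n$. Let $E$ be a finite-dimensional $\Gc$-module. Modulo $\mathfrak n(V_\mu\otimes E)$ we have $yv\otimes e\equiv-v\otimes ye$ for $y\in\mathfrak n$. This gives a surjection of $L_i$-modules
$$W_\mu\otimes E\longrightarrow(V_\mu\otimes E)/\mathfrak n(V_\mu\otimes E)\cong\bigoplus_{V_\nu\subset V_\mu\otimes E}W_\nu .$$
Since $\dim W_{N\varpi_i}=1$, we obtain $(ii)$.

For $(i)$, take $E=\bigotimes_kV_{\lambda^k}$. The surjection and Lemma \ref{lem-average} show that
$$\dim W_\nu\le\dim W_\mu\prod_{k<n}\frac{2^\kappa d_{\lambda^k}}{\ell_i(\lambda^k)} .$$
Let $\rho$ be half the sum of the positive roots. By Weyl's formula,
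$$\frac{d_\nu}{\dim W_\nu}=\prod_\beta\frac{\la\nu+\rho,\beta^\vee\ra}{\la\rho,\beta^\vee\ra},$$
where $\beta$ runs over the $p(i)$ positive roots whose support contains $i$. As $|\nu|\lesssim n\mu_i$, this product is $\lesssim n^\kappa(1+\mu_i)^{p(i)}$. The corresponding product for $\mu$ is $\gtrsim(1+\mu_i)^{p(i)}$, and $(i)$ follows.
\end{proof}

\subsection{The number of summands}
Let $K(i,J)=\C(X_J)^{U_i}$ be the field of $U_i$-invariant rational functions on $X_J$, viewed as a subfield of $\C(\Gc)$. We denote its transcendence degree by $\delta(i,J)$. These fields increase with $J$, and $\delta(i,\emptyset)=0$. By Rosenlicht's theorem, $\delta(i,J)$ is the least codimension of a $U_i$-orbit in $X_J$.

\begin{lem}\label{lem-monotone}
If $k\notin J$, then $\delta(i,J\cup\{k\})\ge\delta(i,J)+1$. In particular $\delta(i,J)\ge|J|$.
\end{lem}
\begin{proof}
As $\Gc$ is simple, the infinite centre of $L_i$ cannot act on $V_{\varpi_k}$ by scalars. So $\ell_i(\varpi_k)\ge2$, and a ratio of two independent invariants gives a non-constant $f\in K(i,k)$. Suppose that $f$ is algebraic over $K(i,J)$. Then $f$ has a finite orbit under right translation by the connected group $P_J$, so it is fixed by $P_J$. It is also fixed by $P_k$. These two groups generate $\Gc$, so $f$ is constant, a contradiction.
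\end{proof}

\begin{lem}\label{lem-length}
$(i)$ Suppose that $\lambda_{j_1}\ge\dots\ge\lambda_{j_r}$, and put $J_k=\{j_1,\dots,j_k\}$ and $J_0=\emptyset$. Then
$$d_\lambda\asymp\prod_{k=1}^r(1+\lambda_{j_k})^{p(J_k)-p(J_{k-1})},\qquad\ell_i(\lambda)\gtrsim\prod_{k=1}^r(1+\lambda_{j_k})^{\delta(i,J_k)-\delta(i,J_{k-1})}.$$
$(ii)$ If $\lambda_j=0$ for all $j\notin J$, then $\ell_i(\lambda)\lesssim(1+|\lambda|)^{\delta(i,J)}$.
\end{lem}
\begin{proof}
$(i)$ In Weyl's formula, the factor of a positive root whose support meets $J_k$ but not $J_{k-1}$ is comparable to $1+\lambda_{j_k}$. This gives the first estimate.

Next, every $f\in K(i,J)$ is a ratio of two elements of $V_{c\varpi_J}^{U_i}$ for all large $c$. Indeed, $\varpi_J$ defines an ample line bundle on $X_J$, so the space $\{b\in V_{c\varpi_J}:fb\in V_{c\varpi_J}\}$ is non-zero for large $c$. It is stable under the unipotent group $U_i$, and hence it contains a non-zero fixed vector.

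Choose a transcendence basis $(f_t)$ of $K(i,J_r)$ whose first $\delta(i,J_k)$ members lie in $K(i,J_k)$ for each $k$. It has at most $\kappa$ members. Define $k(t)$ by $\delta(i,J_{k(t)-1})<t\le\delta(i,J_{k(t)})$, and write $f_t=a_t/b_t$ with $U_i$-invariant $a_t,b_t\in V_{c\varpi_{J_{k(t)}}}$. There are finitely many orderings of the nodes, so $c$ can be chosen to depend only on $G$. Put
$$N_t=\left\lfloor\frac{\lambda_{j_{k(t)}}}{c\kappa}\right\rfloor,\qquad\lambda'=\lambda-\sum_tcN_t\varpi_{J_{k(t)}} .$$
The coordinate $j_l$ is lowered only by terms with $k(t)\ge l$, and by at most $\lambda_{j_l}/\kappa$ each time. So $\lambda'$ is dominant. If $h$ is a highest weight vector of $V_{\lambda'}$, then the elements
$$h\prod_ta_t^{n_t}b_t^{N_t-n_t},\qquad0\le n_t\le N_t,$$
lie in $V_\lambda^{U_i}$. They are linearly independent because the $f_t$ are algebraically independent. Thus $\ell_i(\lambda)\ge\prod_t(1+N_t)$, which is the second estimate.

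$(ii)$ Multiplication by a highest weight vector shows that $\ell_i(\lambda)\le\ell_i(|\lambda|\varpi_J)$. When a reductive group acts rationally on a finitely generated algebra, the invariants of a maximal unipotent subgroup are finitely generated \cite[Theorem 9.4]{Gro}. Hence the graded domain $\bigoplus_NV_{N\varpi_J}^{U_i}$ is finitely generated. It is contained in $K(i,J)[h]$, where $h$ is a highest weight vector of $V_{\varpi_J}$, so its Krull dimension is at most $\delta(i,J)+1$. Its Hilbert function is therefore $O(N^{\delta(i,J)})$.
\end{proof}

Proposition \ref{prop-tensor} and Lemmas \ref{lem-monotone} and \ref{lem-length} combine to give the following inequality.

\begin{cor}
If $\nu\subset\lambda\otimes\mu$ and $|\lambda|\le|\mu|$, then $\displaystyle\frac{d_\nu}{d_\lambda d_\mu}\lesssim\prod_{j=1}^r\frac1{1+\lambda_j}$.
\end{cor}

For $SU(n)$, the bound $(1+|\lambda|)^{-1}$ was conjectured in a first version of \cite{GLSS} and proved in \cite{CLS}. The latter paper also bounds isotypic components, which we do not consider.

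We close this section with the analogue of \eqref{eq-growth} for dimension weights. For $s=1,2$ put
\begin{equation}\label{eq-alpha}
\alpha_s(G)=\max_{i,\ J\ne\emptyset}\ \frac{s\,p(J)+|J|}{2\,\delta(i,J)} .
\end{equation}
We show in Appendix \ref{app} that these are the numbers in Table \ref{table}.

\begin{prop}\label{prop-series}
The series $\sum_{\lambda\in\widehat G}d_\lambda^s\,\ell_i(\lambda)^{-2\alpha}$ converges for every $i$ if and only if $\alpha>\alpha_s(G)$.
\end{prop}
\begin{proof}
Fix $i$ and put $e(J)=sp(J)+|J|-2\alpha\delta(i,J)$. Suppose that $e(J)<0$ for all $J\ne\emptyset$. Fix an ordering $\lambda_{j_1}\ge\dots\ge\lambda_{j_r}$ and integers $m_1\ge\dots\ge m_r\ge m_{r+1}=0$. By Lemma \ref{lem-length}$(i)$, the weights with $2^{m_k}\le1+\lambda_{j_k}<2^{m_k+1}$ for all $k$ contribute at most a constant times
$$\prod_{k=1}^r2^{m_k(e(J_k)-e(J_{k-1}))}=\prod_{k=1}^r2^{(m_k-m_{k+1})e(J_k)} .$$
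This is summable over $(m_k)$.

Now suppose that $e(J)\ge0$ for some $J\neq\emptyset$. Consider the weights $q\lambda$ with $\lambda_j=0$ for $j\notin J$ and $2^m\le\lambda_j<2^{m+1}$ for $j\in J$. By Lemma \ref{lem-length} they contribute $\gtrsim2^{me(J)}\ge1$ for each $m$, so the series diverges.
\end{proof}

\section{The Beurling--Fourier algebras which are operator algebras}\label{sec-main}

\subsection{The criterion for arbitrary weights}
For a weight $\om$ on the dual of a compact group, define $\Lambda\in(0,\infty]$ by
$$\Lambda^2=\sup_F\ \frac{\sum_{\pi,\pi'\in F}d_\pi^2d_{\pi'}^2\,\Omega_2(\pi,\pi')^2}{\sum_{\pi\in F}d_\pi^2},$$
where $F$ runs over the non-empty finite subsets of $\widehat G$. Thus $\Lambda^2$ is the best constant in Theorem \ref{thm-criterion}. That theorem follows from Theorem \ref{thm-Blecher} and the next result.

\begin{thm}\label{thm-norm}
The multiplication $m$ on $A(G,\om)\otimes_hA(G,\om)$ satisfies
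$$\frac{\Lambda}{\sqrt2K_0}\le\norm m\le\norm m_{cb}\le2\Lambda .$$
\end{thm}
\begin{proof}
For finite $F$ and $\pi\in F$, put
$$\xi_F(\pi)=\Big(\sum_{\pi'\in F}d_{\pi'}^2\Omega_2(\pi,\pi')^2\Big)^{1/2},\qquad\Lambda_0=\sup_F\min_{\pi\in F}\xi_F(\pi).$$
Clearly $\Lambda_0\le\Lambda$. Given $F$, declare a minimizer of $\xi_F$ to be its largest element, remove that element, and repeat. This produces a total order on $F$ with
\begin{equation}\label{eq-order}
\sum_{\pi\preceq\pi'}d_\pi^2\Omega_2(\pi,\pi')^2\le\Lambda_0^2\qquad(\pi'\in F).
\end{equation}
Multiplying by $d_{\pi'}^2$ and summing gives $\Lambda\le\sqrt2\Lambda_0$.

{\it The upper bound.} Write $T_F=T_1+T_2$, where $T_1$ consists of the blocks with $\pi\preceq\pi'$. The partial trace of $T(\pi,\pi')^2$ over $H_\pi$ commutes with $\pi'(G)$, so it is a scalar. Taking traces, we find that the block of $(\varphi\otimes\id)(T_1^*T_1)$ at $\pi'$ is the left side of \eqref{eq-order}. In the same way, $\norm{(\id\otimes\varphi)(T_2T_2^*)}\le\Lambda_0^2$. Since
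$$\Gamma_F(A)T_F=\Gamma_F(A)T_1+T_2\Gamma_F(A),$$
Lemma \ref{lem-Littlewood}$(i)$ bounds the cb-norm of \eqref{eq-GammaF} by $2\Lambda_0$.

{\it The lower bound.} Fix $F$ and regard $\xi=\xi_F$ as a central element of $M_F$. Let $F'$ be the set of constituents of the products $\pi\otimes\pi'$ with $\pi,\pi'\in F$. Let $(e_k)$ now denote the basis of $M_{F'}$. By Lemma \ref{lem-Littlewood}$(ii)$, the map
$$\Phi(A)=[(\xi\otimes\xi)\Gamma_F(A)T_F]\qquad(A\in M_{F'})$$
has norm at most $\norm\xi_\varphi^2\norm m$ into the trace class. We will test $(\Phi(e_k))$ against
$$Y_k=[\Gamma_F(e_k)T'],\qquad\text{where}\quad T'(\pi,\pi')=\frac{T(\pi,\pi')}{\max(\xi(\pi),\xi(\pi'))}.$$

We claim that $R=\sum_kY_kY_k^*\le1$. For $g,h\in G$, consider the unitary $u(x)=\hat gx\hat h^*$, on $M_F$ and on $M_{F'}$. Since $T'$ commutes with $\Gamma_F(\hat h)$, we have
$$uY_ku^t=[\Gamma_F(u(e_k))T'] .$$
The sum defining $R$ does not depend on the choice of orthonormal basis of $M_{F'}$, so $uRu^*=R$. The blocks $B(H_\pi)$ are irreducible and pairwise inequivalent under this action of $G\times G$. Hence $R$ is a scalar on each of them. By \eqref{eq-basis}, the trace of $R$ on $B(H_\pi)$ is
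$$\sum_{\pi'\in F}d_\pi d_{\pi'}\Tr\big(T'(\pi,\pi')^2\big)\le\frac{d_\pi^2}{\xi(\pi)^2}\sum_{\pi'\in F}d_{\pi'}^2\Omega_2(\pi,\pi')^2=d_\pi^2 .$$
As $\dim B(H_\pi)=d_\pi^2$, the claim follows. The tensors $\Gamma_F(e_k)T'$ are invariant under the flip, so the matrices $Y_k$ are symmetric and $\sum_kY_k^*Y_k\le1$ as well.

Using \eqref{eq-basis} once more, we get
\begin{align*}
\tn{(\Phi(e_k))_k}&\ge\sum_k\Tr(\Phi(e_k)Y_k^*)=(\varphi\otimes\varphi)\big((\xi\otimes\xi)T_FT'\big)\\
&=\sum_{\pi,\pi'\in F}d_\pi^2d_{\pi'}^2\Omega_2(\pi,\pi')^2\min(\xi(\pi),\xi(\pi'))\ge\norm\xi_\varphi^2\,\min_F\xi .
\end{align*}
Lemma \ref{lem-random} now gives $\min_F\xi\le K_0\norm m$. Hence $\Lambda_0\le K_0\norm m$.
\end{proof}

\subsection{Positive and negative tests}
In the two tests below, the only difference between complete and bounded isomorphisms is the power of $d_\pi$.

\begin{defn}
A function $\theta:\widehat G\to(0,\infty)$ {\it controls} $\om$ if there is a constant $C$ with the following property. For all $n\ge2$ and $\pi_1,\dots,\pi_n\in\widehat G$ there is an index $j$ such that
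$$\frac{\om(\sigma)}{\om(\pi_1)\cdots\om(\pi_n)}\le C^n\prod_{k\ne j}\theta(\pi_k)\qquad\text{for all }\sigma\subset\pi_1\otimes\dots\otimes\pi_n .$$
\end{defn}

\begin{prop}\label{prop-positive}
Suppose that $\theta$ controls $\om$.

$(i)$ If $\sum_\pi d_\pi^2\theta(\pi)^2<\infty$, then $A(G,\om)$ is completely isomorphic to an operator algebra.

$(ii)$ If $\sum_\pi d_\pi\theta(\pi)^2<\infty$, then $A(G,\om)$ is isomorphic to a $Q$-algebra.
\end{prop}
\begin{proof}
$(i)$ We have $\Omega_2(\pi,\pi')^2\le C^4(\theta(\pi)^2+\theta(\pi')^2)$, so $\Lambda<\infty$.

$(ii)$ Put $D^2=\sum d_\pi\theta(\pi)^2$. Let $u_1,\dots,u_N$ lie in the unit ball, and let $x^l_\pi$ be the coefficients of $u_l$ in \eqref{eq-expansion}. The vectors $w_l=(x^l_\pi)_\pi$ lie in the unit ball of the Hilbert space $\mathcal K$ of families of matrices with square-summable Hilbert--Schmidt norms.

Expand $\sum a(l_1,\dots,l_n)u_{l_1}\cdots u_{l_n}$ as a sum over tuples $(\pi_1,\dots,\pi_n)$, and split it into $n$ parts according to the index $j$ of the tuple. We estimate the part with $j=n$; the others are treated in the same way after permuting the variables of $a$. Put
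$$z^l=\sum_{l_1,\dots,l_{n-1}}a(l_1,\dots,l_{n-1},l)\,w_{l_1}\otimes\dots\otimes w_{l_{n-1}} .$$
Its components $z^l_{\pi_1,\dots,\pi_{n-1}}$ are operators on $H_{\pi_1}\otimes\dots\otimes H_{\pi_{n-1}}$. The term of a given tuple is the function
$$\sum_l\frac{\Tr\big((z^l_{\pi_1,\dots,\pi_{n-1}}\otimes x^l_{\pi_n})(\pi_1\otimes\dots\otimes\pi_n)(\cdot)\big)}{\om(\pi_1)\cdots\om(\pi_n)} .$$
Decomposing the tensor product, we see that its norm is at most
$$C^n\prod_{k<n}\theta(\pi_k)\sum_l\big\Vert z^l_{\pi_1,\dots,\pi_{n-1}}\big\Vert_1\norm{x^l_{\pi_n}}_1 .$$
The trace norm of $z^l_{\pi_1,\dots,\pi_{n-1}}$ is at most $\prod_{k<n}d_{\pi_k}^{1/2}$ times its Hilbert--Schmidt norm. Sum over $\pi_n$, and then over $\pi_1,\dots,\pi_{n-1}$ using the Cauchy--Schwarz inequality. The part in question has norm at most $C^nD^{n-1}\sum_l\norm{z^l}$. By Lemma \ref{lem-GT}, the whole sum has norm at most $nC^n(DK_1)^{n-1}\norm a_\vee$, and Theorem \ref{thm-Davie} applies.
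\end{proof}

For the negative test, let $(\mu_k)$ be a sequence of distinct elements of $\widehat G$. We assume that $d_{\mu_k}\to\infty$ or that $G$ is abelian. The next lemma shows that multiplication by a generic coefficient of $\mu_k$ preserves $\ell^1$-structure.

\begin{lem}\label{lem-generic}
Let $F\subset\widehat G$ be finite. For $\pi\in F$, fix an orthonormal basis $(\eta_{\pi,l})_l$ of $H_\pi$, and put $u_{\pi,l}=\om(\pi)^{-1}\la\pi(\cdot)\eta_{\pi,l},\eta_{\pi,l}\ra$. There are coefficient functions $v_k$ of $\mu_k$, of norm one in $A(G,\om)$, such that for all scalars $a_{\pi,l}$,
$$\Big\Vert\sum_{\pi,l}a_{\pi,l}u_{\pi,l}v_k\Big\Vert=\sum_{\pi,l}|a_{\pi,l}|\,\Omega_1(\pi,\mu_k)+o(1)\qquad(k\to\infty).$$
\end{lem}
\begin{proof}
For abelian $G$ this holds without error term, so assume that $d_\mu\to\infty$, where $\mu=\mu_k$. For each $\pi\in F$, decompose $H_\pi\otimes H_\mu$ by isometric intertwiners $V:H_\nu\to H_\pi\otimes H_\mu$ with mutually orthogonal ranges. If $\nu\subset\pi\otimes\mu$, then $\mu\subset\bar\pi\otimes\nu$, so $d_\nu\ge d_\mu/d_\pi$. Thus there are at most $d_\pi^2$ intertwiners for each $\pi$.

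For a unit vector $x\in H_\mu$, put
$$v=\om(\mu)^{-1}\la\mu(\cdot)x,x\ra,\qquad z_{V,l}=V^*(\eta_{\pi,l}\otimes x).$$
Let $Z_\nu$ be the matrix whose columns are those $z_{V,l}$ that belong to $H_\nu$. Let $D_\nu$ be the diagonal matrix with the corresponding entries $a_{\pi,l}\,\om(\nu)/(\om(\pi)\om(\mu))$. Then
\begin{equation}\label{eq-Gram}
\Big\Vert\sum a_{\pi,l}u_{\pi,l}v\Big\Vert=\sum_\nu\norm{Z_\nu D_\nu Z_\nu^*}_1=\sum_\nu\big\Vert(Z_\nu^*Z_\nu)^{1/2}D_\nu(Z_\nu^*Z_\nu)^{1/2}\big\Vert_1 .
\end{equation}

Choose $x$ uniformly at random on the unit sphere. Let $V$ and $V'$ have the same source $H_\nu$ and correspond to $\pi$ and $\pi'$. Then
$$\la z_{V,l},z_{V',l'}\ra=\la V'V^*(\eta_{\pi,l}\otimes x),\eta_{\pi',l'}\otimes x\ra=\la Qx,x\ra$$
for a contraction $Q$ on $H_\mu$. This random variable has mean $\Tr Q/d_\mu$ and variance at most $1/d_\mu$. The partial trace of $V'V^*$ over $H_\mu$ intertwines $\pi$ and $\pi'$. By Schur's lemma it equals $(d_\nu/d_\pi)1$ if $V=V'$, and it vanishes otherwise. So the mean of $Z_\nu^*Z_\nu$ is diagonal, with entries $d_\nu/(d_\pi d_\mu)$.

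The total number of entries of these Gram matrices is bounded independently of $k$. We can therefore choose $x$ so that all of them are within $O(d_\mu^{-1/2})$ of their means. The entries of $D_\nu$ are bounded by $\max|a_{\pi,l}|$, and the square root is uniformly continuous on bounded sets of positive matrices. Hence we may replace $Z_\nu^*Z_\nu$ by its mean in \eqref{eq-Gram} at a cost of $o(1)$. The resulting sum is $\sum|a_{\pi,l}|\Omega_1(\pi,\mu)$.
\end{proof}

\begin{prop}\label{prop-negative}
With $(\mu_k)$ as above, put $\psi(\pi)=\liminf_k\Omega_1(\pi,\mu_k)$.

$(i)$ If $A(G,\om)$ is completely isomorphic to an operator algebra, then $\sum_\pi d_\pi^2\psi(\pi)^2<\infty$.

$(ii)$ If $A(G,\om)$ is isomorphic to an operator algebra, then $\sum_\pi d_\pi\psi(\pi)^2<\infty$.
\end{prop}
\begin{proof}
Fix a finite set $F\subset\widehat G$.

$(i)$ Let $F_1$ be a finite set of $\mu_k$'s with $\dim M_{F_1}\ge\dim M_F$. Take the indices $k$ so large that $\Omega_2(\pi,\mu_k)\ge\psi(\pi)/2$ for all $\pi\in F$. The definition of $\Lambda$, applied to $F\cup F_1$, gives
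$$\tfrac14\dim M_{F_1}\sum_{\pi\in F}d_\pi^2\psi(\pi)^2\le2\Lambda^2\dim M_{F_1}.$$
Since $\Lambda<\infty$ by Theorem \ref{thm-norm}, the series converges.

$(ii)$ Let $\Theta:A(G,\om)\to B(H)$ be an isomorphism onto its range. Let $I$ be the set of pairs $t=(\pi,l)$ in Lemma \ref{lem-generic}. Put $c_t=\psi(\pi)$ and
$$c^2=\sum_{t\in I}c_t^2=\sum_{\pi\in F}d_\pi\psi(\pi)^2 .$$
We may assume that $c>0$. For each $\eps\in\{-1,1\}^I$ choose an index $k(\eps)$ so large that
$$w_\eps=\sum_t\eps_tc_tu_tv_{k(\eps)}$$
has norm at least $c^2/2$. A given $\nu$ occurs in $\pi\otimes\mu$, with $\pi\in F$, for only finitely many $\mu$. So we can also arrange that the $w_\eps$ have pairwise disjoint Fourier supports. Their average $w=\E_\eps w_\eps$ then satisfies $\norm w\ge c^2/2$.

On the other hand, $\Theta(w)=\sum_tc_t\Theta(u_t)y_t$, where $y_t=\E_\eps\,\eps_t\Theta(v_{k(\eps)})$. Bessel's inequality gives $\sum y_t^*y_t\le\norm\Theta^2$, and therefore
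$$\norm{\Theta(w)}\le\Big\Vert\sum_tc_t^2\Theta(u_t)\Theta(u_t)^*\Big\Vert^{1/2}\norm\Theta\le c\norm\Theta^2 .$$
Thus $c\le2\norm\Theta^2\norm{\Theta^{-1}}$, and this bound does not depend on $F$.
\end{proof}

\subsection{The case of polynomial weights}

\begin{proof}[Proof of Theorem \ref{thm-poly}]
Write $\om=\om_S^\alpha$. If $\sigma\subset\pi_1\otimes\dots\otimes\pi_n$ and $\pi_j$ has the greatest length, then $\om(\sigma)\le n^\alpha\om(\pi_j)$. So $1/\om$ controls $\om$.

Take any sequence $(\mu_k)$ as in Proposition \ref{prop-negative}; such sequences exist by Weyl's formula. Then $\tau_S(\mu_k)\to\infty$. Every $\sigma\subset\pi\otimes\mu_k$ satisfies $\tau_S(\sigma)\ge\tau_S(\mu_k)-\tau_S(\bar\pi)$, and so $\psi\ge1/\om$.

By Propositions \ref{prop-positive} and \ref{prop-negative}, the property in (1) is equivalent to the convergence of $\sum d_\pi^2\om(\pi)^{-2}$. Likewise, each property in (2) is equivalent to the convergence of $\sum d_\pi\om(\pi)^{-2}$. We conclude by \eqref{eq-growth}, since $2\kappa+r=d(G)$ and $\kappa+r=(d(G)+r(G))/2$.
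\end{proof}

\subsection{The case of dimension weights}

\begin{proof}[Proof of Theorem \ref{thm-dim}]
Proposition \ref{prop-tensor}$(i)$, with $\mu$ a factor for which $|\mu|$ is largest, shows that $\theta(\lambda)=\max_i\ell_i(\lambda)^{-\alpha}$ controls $\om_\alpha$. So the positive statements follow from Propositions \ref{prop-series} and \ref{prop-positive}.

For the negative statements, fix $i$ and take $\mu_k=kq\varpi_i$. The numbers $d_\nu/(d_\lambda d_{\mu_k})$, for $\nu\subset\lambda\otimes\mu_k$, add up to $1$. By Proposition \ref{prop-tensor}$(ii)$, there are at most $\ell_i(\lambda)$ of them. Convexity gives
$$\Omega_1(\lambda,\mu_k)=\sum_{\nu\subset\lambda\otimes\mu_k}\left(\frac{d_\nu}{d_\lambda d_{\mu_k}}\right)^{1+\alpha}\ge\ell_i(\lambda)^{-\alpha}.$$
Now apply Proposition \ref{prop-negative} for each $i$, followed by Proposition \ref{prop-series}.
\end{proof}

\begin{rem}\label{rem-nonsimple}
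Proposition \ref{prop-negative} also recovers the statement from \cite{GLSS} that $A(G,\om_\alpha)$ is never isomorphic to an operator algebra when $G$ is a non-trivial, non-simple compact connected Lie group. Indeed, $\Omega_1(\pi,\mu)=1$ whenever $\pi\otimes\mu$ is irreducible. If the centre of $G$ is infinite, this applies to infinitely many one-dimensional $\pi$ and to all $\mu$. Otherwise the adjoint group is a product of two non-trivial groups. We then take $\pi$ from the first factor and $\mu_k$ from the second.
\end{rem}

\subsection{The case of exponential weights}
It is shown in \cite{GLSS} that $A(G,\gamma^\alpha_S)$ is completely isomorphic to an operator algebra for $0<\alpha<1$. The case $\alpha=1$ is excluded there for $SU(n)$ and for non-simple groups. We can complete the picture as follows.

\begin{thm}
Let $G$ be a non-trivial compact connected Lie group. If $0<\alpha<1$, then $A(G,\gamma_S^\alpha)$ is isomorphic to a $Q$-algebra and completely isomorphic to an operator algebra. The algebra $A(G,\gamma_S^1)$ is not isomorphic to an operator algebra.
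\end{thm}
\begin{proof}
Let $0<\alpha<1$. If $t_j$ is the largest of $t_1,\dots,t_n\ge0$, then concavity gives
$$\Big(\sum_kt_k\Big)^\alpha\le t_j^\alpha+\alpha\sum_{k\ne j}t_k^\alpha .$$
Hence $\theta=e^{-(1-\alpha)\tau_S^\alpha}$ controls $\gamma_S^\alpha$. By \eqref{eq-growth}, both parts of Proposition \ref{prop-positive} apply.

Now let $\alpha=1$, and choose $\lambda\in S$ with the largest Euclidean norm. All weights of a tensor product of $k$ members of $S$ have norm at most $k\norm\lambda$, so $\tau_S(k\lambda)=k$. Let $x$ be a unit highest weight vector of $\pi_\lambda$, and put $u=e^{-1}\la\pi_\lambda(\cdot)x,x\ra$. Then $u^k$ is a coefficient of $\pi_{k\lambda}$ and has norm one. So $u$ generates an isometric copy of the convolution algebra $\ell^1(\mathbb N)$. This algebra is not Arens regular, whereas operator algebras are \cite[Corollary 2.5.4]{BLe}.
\end{proof}

\appendix

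\section{The computation of the critical orders}\label{app}

We evaluate \eqref{eq-alpha}, numbering the nodes as in Bourbaki \cite{Bou}. Put
$$\alpha_s(i,J)=\frac{sp(J)+|J|}{2\delta(i,J)}.$$
Since an orbit of $U_i$ has dimension at most $\kappa-p(i)$, we have
\begin{equation}\label{eq-trivial}
\delta(i,J)\ge p(i)+p(J)-\kappa .
\end{equation}

\subsection{Reduction to linear actions}
Let $M$ be a connected reductive group with maximal unipotent subgroup $U_M$. For an $M$-module $E$, let $c(E)$ be the transcendence degree of $\C(E)^{U_M}$. Clearly $c(E)\ge1$ for $E\neq0$, and
$$c(E\oplus E')\ge c(E)+c(E'),$$
with equality when $\dim E'=1$. The following reduction is essentially due to Panyushev \cite{Pan}.

\begin{lem}\label{lem-linear}
Let $M=L_{J\cup\{i\}}$. Let $E(i,J)$ be the sum of the root spaces of the positive roots whose support contains $i$ and meets $J$. Then $\delta(i,J)=c(E(i,J))$. In particular, $\delta(i,j)=\delta(j,i)$.
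\end{lem}
\begin{proof}
The positive roots outside $M$ fall into three classes: those of $L_i$, those of $L_J$, and those of $E(i,J)$. Let $N_i$, $N_J$ and $N_E$ be the corresponding unipotent groups, which are normalized by $M$. The maximal unipotent subgroup $U$ of $\Gc$ is the product $N_iN_EN_JU_M$ as a variety, and $U_i=N_iU_M$, $U_J=N_JU_M$. So the open cell $U/U_J$ of $X_J$ is identified with $N_i\times N_E$. Here $N_i$ acts by translation on the first factor, and $U_M$ acts by conjugation on both. Thus $K(i,J)\cong\C(N_E)^{U_M}$. The exponential map identifies $N_E$ with $E(i,J)$ equivariantly.
\end{proof}

Suppose that $E$ is irreducible, with lowest weight vector $x$. Let $M'$ be the Levi subgroup of $M$ whose roots are those orthogonal to the weight of $x$. Let $Q$ be the subgroup of $U_M$ generated by the other positive root groups, and let $y$ be a highest weight vector of $E^*$. The annihilator $E'$ of $\C y+\mathfrak my$ is an $M'$-module isomorphic to $E/(\C x+\mathfrak mx)$. The local structure theorem \cite{BLV} says that the action map
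$$Q\times(\C^*x+E')\to\{v\in E:y(v)\ne0\}$$
is an isomorphism. Consequently $c(E)=1+c(E')$, where $c(E')$ refers to $M'$. Thus $c=1$ for the standard module of $SL_m$ and for its dual, and $c=2$ for the standard module of $SO_m$, $m\ge3$. Continuing, we get the following known values (compare \cite{Bri}). Modules are named by their dimensions, and $14$ stands for $V_{\varpi_3}$.
$$\begin{array}{c|cccccc}
M,E&A_2,6&A_4,10&D_5,16&E_6,27&C_3,14&E_7,56\\ \hline
M',E'&A_1,3&A_1\times A_2,3&A_4,5&D_5,10&A_2,6\oplus1&E_6,27\oplus1\\
c(E)&3&2&2&3&5&5
\end{array}$$

\subsection{The classical groups}

{\it Type $A_{n-1}$.} We have $p(J)\le\sum_{j\in J}j(n-j)\le|J|\lfloor n^2/4\rfloor$ and $\delta(i,J)\ge|J|$. Hence
$$\alpha_s(i,J)\le\tfrac12\big(s\lfloor n^2/4\rfloor+1\big).$$
For $j=\lfloor n/2\rfloor$, the module $E(1,j)$ is the dual of the standard module of $SL_{n-j}$. So $\delta(1,j)=1$, and the bound is attained.

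\smallskip
{\it Type $D_n$, $n\ge4$.} We claim that $\alpha_s(G)=(sn(n-1)+2)/4$. If $\delta(i,J)\ge2$, the upper bound follows from $p(J)\le\kappa=n(n-1)$ and $\delta(i,J)\ge|J|$.

If $\delta(i,J)=1$, then $J=\{j\}$ and $E(i,j)$ is irreducible. All its roots then have the same coefficient at $j$. The highest root and the sum of all simple roots are among them, so $j\in\{1,n-1,n\}$. Thus $p(j)\le n(n-1)/2$, and the bound holds again.

Finally, $E(1,n)$ is the standard module of $SL_{n-1}$ and $p(n)=n(n-1)/2$, so the bound is attained.

\smallskip
{\it Types $B_n$ and $C_n$, $n\ge2$.} We claim that $\alpha_s(G)=(sn(n+1)+2)/8$. Here $\kappa=n^2$ and $2p(j)=(4n+1)j-3j^2$. For nodes $a\le b$ we have
$$E(a,b)=(\C^a\otimes W)\oplus(\C^a\otimes\C^{b-a})\oplus E_0 .$$
In type $B_n$, the space $W$ is orthogonal of dimension $2(n-b)+1$, and $E_0=\Lambda^2\C^a$. In type $C_n$, it is symplectic of dimension $2(n-b)$, and $E_0=S^2\C^a$.

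In type $B_n$ we have $c(\C^a\otimes W)\ge2$ for $b<n$, because $W$ is a $U_M$-equivariant quotient of this summand. In type $C_n$ we have $c(E_0)\ge2$ for $a\ge2$, by the first two corner minors. Counting the non-zero summands, we obtain in both types
$$\delta(a,b)\ge1+1_{\{a\ge2\}}+1_{\{a<b\}}+1_{\{b<n\}} .$$
So $\delta(i,j)\ge2$ always, and $\delta(i,j)\ge3$ if $1<j<n$. Together with Lemma \ref{lem-monotone}, this settles the upper bound in four cases.
\begin{itemize}
\item If $J=\{1\}$ or $J=\{n\}$, then $\delta\ge2$ and $p(J)\le n(n+1)/2$.
\item If $J=\{j\}$ with $1<j<n$, then $\delta\ge3$ and $p(j)\le(4n+1)^2/24\le3n(n+1)/4$.
\item If $J=\{1,n\}$, then $\delta\ge3$ and $2p(J)=n^2+3n-2$. The required inequality reduces to $s(n^2-3n+4)\ge2$, which is true.
\item In all other cases $\delta\ge4$, so $\alpha_s(i,J)\le(sn^2+n)/8$.
\end{itemize}
Since $E(1,n)=\C\oplus\C^{n-1}$, we have $\delta(1,n)=2$. As $p(n)=n(n+1)/2$, the bound is attained.

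\subsection{The exceptional groups}
Let $p_0=\kappa-\min_ip(i)$. If $p(J)\ge p_1>p_0$, then \eqref{eq-trivial} gives
\begin{equation}\label{eq-large}
\alpha_s(i,J)\le\frac{sp_1+r}{2(p_1-p_0)} .
\end{equation}
This leaves only a few sets $J$ to examine.
$$\begin{array}{c|c|l|c|c|l}
&\kappa&p(1),\dots,p(r)&p_0&p_1&J\text{ with }p(J)<p_1\\ \hline
F_4&24&15,20,20,15&9&20&\{1\},\{4\}\\
E_6&36&16,21,25,29,25,16&20&24&\{1\},\{2\},\{6\}\\
E_7&63&33,42,47,53,50,42,27&36&42&\{1\},\{7\}\\
E_8&120&78,92,98,106,104,97,83,57&63&78&\{8\}
\end{array}$$
For the last column we used that $p$ increases with $J$, together with the following values: $p(\{1,4\})=20$ in $F_4$; $p(\{1,6\})=24$ and $p(\{1,2\})=p(\{2,6\})=26$ in $E_6$; and $p(\{1,7\})=43$ in $E_7$. In each of the four types, the right side of \eqref{eq-large} is smaller than the value found below, for $s=1$ and for $s=2$.

\smallskip
{\it Type $F_4$.} By \eqref{eq-trivial}, $\delta(i,j)\ge6$ for all $i,j$. The module $E(1,1)$ is $14\oplus1$ for $C_3$, so $\delta(1,1)=6$. Hence $\alpha_s(G)=(15s+1)/12$.

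\smallskip
{\it Type $E_6$.} The modules $E(1,1)$, $E(1,6)$ and $E(1,2)$ are, respectively, $16$ for $D_5$, $8$ for $D_4$, and $10\oplus1$ for $A_4$. Thus $\delta(1,1)=\delta(1,6)=2$ and $\delta(1,2)=3$. The diagram symmetry gives $\delta(6,6)=2$ and $\delta(6,2)=3$. All remaining pairs have $\delta(i,j)\ge5$ by \eqref{eq-trivial}. Hence $\alpha_s(G)$ is the larger of $(16s+1)/4$ and $(21s+1)/6$, which is $(16s+1)/4$.

\smallskip
{\it Type $E_7$.} The modules $E(7,7)$ and $E(7,1)$ are $27$ for $E_6$ and $16\oplus1$ for $D_5$. Thus $\delta(7,7)=\delta(7,1)=3$. All remaining pairs have $\delta(i,j)\ge3$ by \eqref{eq-trivial}. Hence $\alpha_s(G)=(33s+1)/6$, attained at $i=7$, $J=\{1\}$.

\smallskip
{\it Type $E_8$.} The module $E(8,8)$ is $56\oplus1$ for $E_7$, so $\delta(8,8)=6$. For $i\ne8$ we have $\delta(i,8)\ge15$ by \eqref{eq-trivial}. Hence $\alpha_s(G)=(57s+1)/12$.

\smallskip
{\it Type $G_2$.} Here $\kappa=6$ and $p(1)=p(2)=5$. If $|J|=1$, then $\delta(i,J)\ge4$, so $\alpha_s(i,J)\le(5s+1)/8$. If $J=\{1,2\}$, then $M$ is a torus and $\delta(i,J)=5$. This gives the larger value $\alpha_s(G)=(3s+1)/5$.

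\smallskip
Setting $s=2$ and $s=1$ in these formulas gives the two rows of Table \ref{table}.

\end{document}
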